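\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}

\title{Optimal sparse colouring via local density counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of maximum degree $\Delta$ is $\sigma$-sparse if no neighbourhood spans more than $(1-\sigma)\binom{\Delta}{2}$ edges. The problem of how many colours such a graph can need goes back to Molloy and Reed (1997). We solve it exactly for every $\sigma$ below an absolute constant and every $\Delta\ge3$. The largest clique that the condition permits is extremal, so the optimal bound is $\sqrt{1-\sigma}\,\Delta+O(1)$. This follows from an extension of Brooks' theorem: there is $c>0$ such that, for $k\ge3$, a graph of maximum degree at most $(1+c)k$ is $k$-colourable whenever each vertex lies in fewer than $\binom k2$ triangles.

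In the same range we also prove an exact form, for ordinary colouring, of the codegree bound conjectured by Vu (2002).
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ of maximum degree $\Delta$ is \emph{$\sigma$-sparse} if each of its vertices lies in at most $(1-\sigma)\binom{\Delta}{2}$ triangles. A \emph{sparse colouring lemma} states that such graphs satisfy $\chi(G)\le(1-\varepsilon(\sigma)+o(1))\Delta$ as $\Delta\to\infty$, for some $\varepsilon(\sigma)>0$. These lemmas have been a main tool for the strong chromatic index and for Reed's conjecture.

The first one was proved by Molloy and Reed~\cite{MR97} in 1997 ($\varepsilon\approx0.0238\sigma$). Better values were found by Bruhn and Joos~\cite{BJ} ($0.1827\sigma-0.0778\sigma^{3/2}$), by Bonamy, Perrett and Postle~\cite{BPP} ($0.3012\sigma-0.1283\sigma^{3/2}$), who also asked for the best possible $\varepsilon(\sigma)$, and by Hurley, de Joannis de Verclos and Kang~\cite{HJK} ($\sigma/2-\sigma^{3/2}/6$). A familiar example, built from a clique, shows that $\varepsilon(\sigma)\le1-\sqrt{1-\sigma}$. To our knowledge the optimum has not been determined for any $\sigma\in(0,1)$.

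Davey, Hurley, de Joannis de Verclos, Kang and Volec~\cite{SEC} recently applied the lemma of~\cite{HJK} to strong edge-colouring. They pass to a critical part of the graph and bound its neighbourhood density using \emph{local flag algebras}~\cite{LFA}, that is, using averaged squares of rooted counts normalised by the maximum degree. We study the colouring lemma itself. A failure of $k$-colourability is first confined to a set of about $\Delta$ vertices, and one rooted square then produces a vertex in many triangles.

\begin{theorem}[triangle bound]\label{thm:tri}
There is an absolute constant $c>0$ such that the following holds for every integer $k\ge3$. If $\Delta(G)\le(1+c)k$ and every vertex of $G$ lies in fewer than $\binom k2$ triangles, then $\chi(G)\le k$.
\end{theorem}

\noindent The clique $K_{k+1}$ shows that $\binom k2$ is best possible, and the case $\Delta(G)=k$ is Brooks' theorem. As a consequence we answer the question of Bonamy, Perrett and Postle for all small $\sigma$, with no error term.

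\begin{theorem}[optimal sparse colouring lemma]\label{thm:sparse}
There is an absolute constant $\sigma_0>0$ such that, for every $\sigma\in[0,\sigma_0]$ and every $\Delta\ge3$, the largest chromatic number of a $\sigma$-sparse graph of maximum degree $\Delta$ is
\[
\max\Bigl\{q\in\mathbb N:\binom{q-1}{2}\le(1-\sigma)\binom{\Delta}{2}\Bigr\}.
\]
In particular, the optimal value of $\varepsilon(\sigma)$ is $1-\sqrt{1-\sigma}$ for $\sigma\le\sigma_0$.
\end{theorem}

\noindent Our $\sigma_0$ is very small, and we do not settle the question for larger $\sigma$. Section~\ref{sec:compare} discusses this restriction.

Vu~\cite{Vu} conjectured that a graph with all codegrees at most $\zeta\Delta$ has list chromatic number at most $(\zeta+o(1))\Delta$. For ordinary colouring and $\zeta$ near $1$, we obtain an exact bound that involves only adjacent pairs.

\begin{theorem}[codegree bound]\label{thm:codeg}
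There is an absolute constant $c>0$ such that the following holds for every integer $k\ge3$. If $\Delta(G)\le(1+c)k$ and any two adjacent vertices have at most $k-2$ common neighbours, then $\chi(G)\le k$.
\end{theorem}

All three results come from one structural statement. For $Q\subseteq V(G)$, let $\mu(Q)$ be the size of a largest matching in the complement of $G[Q]$. Then $|Q|-\mu(Q)$ is the number of colours needed for $G[Q]$ when each may be used at most twice.

\begin{theorem}[a local obstruction]\label{thm:local}
There is $c_0>0$ such that the following holds for all sufficiently large $k$. If $\Delta(G)\le(1+c_0)k$ and $\chi(G)>k$, then some $Q\subseteq V(G)$ satisfies
\[
|Q|\le1.01k,\qquad \delta(G[Q])\ge0.99k,\qquad |Q|-\mu(Q)>k.
\]
\end{theorem}

The proof of Theorem~\ref{thm:local} runs as follows. We split a critical graph into near-cliques and sparse vertices. If no near-clique is an obstruction, we identify non-adjacent pairs to turn each one into a clique on $k$ vertices. A single application of the lopsided local lemma colours all these cliques, and also controls the lists that they leave to the sparse vertices. A random partial colouring and a greedy pass finish the job.

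\paragraph{Note on earlier methods.}
The closest earlier argument is Reed's proof~\cite{Reed} of his conjecture for clique number near $\Delta$. The decomposition into near-cliques, the small colour classes and the random permutations all come from there; see also~\cite{FMR,MR14}, which treat $k\ge\Delta-O(\sqrt\Delta)$. Alon~\cite{Alon} showed that disjoint cliques with few outside neighbours per vertex can be coloured optimally. The local lemma for permutations is due to Erd\H{o}s and Spencer~\cite{ES} and Lu and Sz\'ekely~\cite{LS}. The three ways of saving a colour in Section~\ref{sec:rest} appear in the work of Kelly and Postle~\cite{KP}. Lower bounds on the \emph{total} number of triangles in terms of the chromatic number are studied in~\cite{FTZ,Chen}. Our rooted square resembles the local counts of~\cite{SEC}, but we need no semidefinite program.

\paragraph{Organisation.}
Section~\ref{sec:recap} collects notation and tools. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:local} to a statement about graphs with disjoint $k$-cliques (Proposition~\ref{prop:main}). Section~\ref{sec:bound} deduces Theorems~\ref{thm:tri}, \ref{thm:sparse} and~\ref{thm:codeg}, and compares them with~\cite{HJK}. Sections~\ref{sec:cliques} and~\ref{sec:rest} prove Proposition~\ref{prop:main}.

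\section{Local counts and probabilistic tools: recap}\label{sec:recap}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. An edge \emph{leaves} a set if exactly one of its ends lies in that set.

\subsection{A rooted square}
Let $C$ be a clique on $m\ge2$ vertices, and let $U$ be a set of vertices disjoint from $C$. Write $d_C(u)=|N(u)\cap C|$ and
\[
\Sigma(C,U):=\sum_{u\in U}d_C(u)\bigl(d_C(u)-1\bigr).
\]
Up to normalisation by the degree and lower-order terms, this is the averaged square, in the sense of~\cite{LFA}, of the flag that joins a root in $U$ to a vertex of $C$. It counts the triples $(u,v,v')$ with $u\in U$ adjacent to distinct $v,v'\in C$. Writing $t(v)$ for the number of triangles at $v$, we get
\begin{align}
\frac1m\sum_{v\in C}t(v)&\ge\binom{m-1}{2}+\frac{\Sigma(C,U)}{m},\label{eq:tri}\\
\frac1{m(m-1)}\sum_{\substack{v,v'\in C\\ v\ne v'}}|N(v)\cap N(v')|&\ge m-2+\frac{\Sigma(C,U)}{m(m-1)}.\label{eq:codeg}
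\end{align}

\subsection{Concentration}
If $X$ is a sum of $n$ negatively associated variables with values in $[0,1]$, then Hoeffding's inequality $\Pr[X\le\E X-s]\le e^{-2s^2/n}$ holds for $s\ge0$. We use the following standard sources of negative association~\cite{JP,DR}:
\begin{itemize}[nosep]
\item $\{0,1\}$-valued variables whose sum is at most $1$;
\item the entries of a uniformly random permutation of a fixed vector;
\item unions of independent, negatively associated families;
\item non-increasing functions of disjoint parts of a negatively associated family.
\end{itemize}
We also use McDiarmid's inequality~\cite{McD}. If $X$ is a function of $n$ independent variables, and changing one of them changes $X$ by at most $b$, then $\Pr[X\le\E X-s]\le e^{-2s^2/(b^2n)}$.

\subsection{The local lemma}
\begin{theorem}[lopsided local lemma~\cite{ES}]\label{thm:lll}
Let $(A_i)$ be a finite family of events, with sets of indices $\Gamma(i)$ and numbers $x_i\in[0,1)$. Suppose that for each $i$ we have
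\[
\Pr[A_i]\le x_i\prod_{j\in\Gamma(i)}(1-x_j)\qquad\text{and}\qquad
\Pr\Bigl[A_i\Bigm|\bigcap_{j\in J}\overline{A_j}\Bigr]\le\Pr[A_i],
\]
the latter for every $J$ disjoint from $\Gamma(i)\cup\{i\}$ for which it is defined. Then with positive probability no $A_i$ occurs.
\end{theorem}

In particular, no event need occur if each has probability at most $p$ and is mutually independent of all but $d$ others, where $ep(d+1)\le1$.

Now let $K_1,\dots,K_r$ be disjoint sets of size $k$. Let $\varphi$ map each $K_i$ to $[k]$ by an independent, uniformly random bijection. An \emph{assignment} $M$ is a map from a non-empty subset of $\bigcup_iK_i$ to $[k]$ that is injective on each $K_i$. We write $|M|$ for the size of its domain and $A_M$ for the event that $\varphi$ extends $M$. A \emph{slot} is either a vertex or a pair $(K_i,a)$ with $a\in[k]$. If $u\in K_i$ is in the domain of $M$, then $M$ \emph{uses} the slots $u$ and $(K_i,M(u))$.

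\begin{lemma}[local lemma for bijections; cf.~\cite{ES,LS}]\label{lem:perm}
Let $0<\eta\le1$, and give each assignment the \emph{weight} $x_M:=\Pr[A_M]e^{\eta|M|}$. Let $\mathcal B$ be a family of assignments in which, for each slot, the members using that slot have total weight at most $\eta/4$. Then some $\varphi$ extends no member of $\mathcal B$.
\end{lemma}

\begin{proof}
Let $\Gamma(M)$ consist of the other members of $\mathcal B$ that share a slot with $M$. All weights are at most $1/4$, and $M$ uses $2|M|$ slots. Hence
\[
\prod_{M'\in\Gamma(M)}(1-x_{M'})\ge\exp\bigl(-2\cdot2|M|\cdot\eta/4\bigr)=e^{-\eta|M|},
\]
which is the first condition of Theorem~\ref{thm:lll}.

For the second, let $F$ be the event that $\varphi$ extends no member of a given family of assignments, none of which shares a slot with $M$. Let $M^*$ be any assignment with the same domain as $M$. For each $i$, let $P_i$ and $P_i^*$ be the sets of colours that $M$ and $M^*$ use on $K_i$. Choose a permutation of $[k]$ that sends $M(u)$ to $M^*(u)$ for each $u\in K_i$ in the domain, sends $P_i^*\setminus P_i$ onto $P_i\setminus P_i^*$, and fixes all other colours.

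Applying these permutations is a bijection from $A_M$ to $A_{M^*}$. A vertex of $K_i$ whose colour changes either lies in the domain of $M$ or receives a colour of $P_i$. So the bijection maps $A_M\cap F$ into $F$, and $\Pr[A_M\mid F]\le\Pr[A_{M^*}\mid F]$. The events $A_{M^*}$ are equally likely and partition the space. Averaging over $M^*$ gives $\Pr[A_M\mid F]\le\Pr[A_M]$.
\end{proof}

\section{Near-cliques and a reduction to cliques}\label{sec:reduction}

In this section and in Sections~\ref{sec:cliques} and~\ref{sec:rest}, the integer $k$ is sufficiently large and
\[
\theta:=10^{-5},\qquad\beta:=\theta^5,\qquad\gamma:=\beta^2,\qquad c_0:=\gamma^3,\qquad\Delta:=\lfloor(1+c_0)k\rfloor.
\]

\subsection{A decomposition of critical graphs}

Call a vertex \emph{dense} if its neighbourhood contains at most $\beta k^2$ non-adjacent pairs.

\begin{lemma}[near-cliques]\label{lem:decomp}
Suppose that all degrees of $G$ lie in $[k,\Delta]$. Then there are disjoint sets $Q_1,\dots,Q_r$, whose union contains every dense vertex, such that for each $i$:
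\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $|Q_i|\le(1+\theta)k$;
\item each vertex of $Q_i$ has at most $\frac32\theta k$ neighbours outside $Q_i$;
\item each vertex outside $Q_i$ has at most $(1-\theta/2)k$ neighbours in $Q_i$;
\item at most $\theta^3k^2$ edges leave $Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be dense and put $N=N(v)$. The number of edges leaving $N$ is at most
\begin{equation}\label{eq:leave}
|N|\Delta-|N|(|N|-1)+2\beta k^2\le\Delta(c_0k+1)+2\beta k^2\le3\beta k^2.
\end{equation}
Define $Q(v):=\{u:|N(u)\cap N|\ge(1-\theta)k\}$, so that $v\in Q(v)$. Each vertex of $N\setminus Q(v)$ has at least $\theta k-1$ non-neighbours in $N$, so there are at most $3\beta k/\theta$ such vertices. By~\eqref{eq:leave}, $|Q(v)\setminus N|\le4\beta k$. Thus $Q(v)$ and $N$ differ in at most $4\theta^4k$ vertices.

This gives (a) and (c) for $Q(v)$. A vertex of $Q(v)$ has at most $\Delta-(1-\theta-4\theta^4)k$ neighbours outside it, which gives (b). At most $3\beta k^2+4\theta^4k\Delta$ edges leave $Q(v)$, which gives (d).

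Suppose that $v'$ is also dense and that $Q(v)\cap Q(v')\ne\emptyset$. Then
\[
|N(v)\cap N(v')|\ge2(1-\theta)k-\Delta\ge k/2.
\]
Put $s=|N(v')\setminus N(v)|$. Since $v'$ is dense, at least $sk/2-\beta k^2$ edges join $N(v')\setminus N(v)$ to $N(v')\cap N(v)$. They all leave $N(v)$, so $s\le8\beta k$ by~\eqref{eq:leave}. It follows that $v'\in Q(v)$. We may therefore repeatedly pick a dense vertex $v$ outside the sets chosen so far and add $Q(v)$; the resulting sets are disjoint.
\end{proof}

\subsection{A reduction to disjoint cliques}

The probabilistic work is contained in the following statement, which we prove in Sections~\ref{sec:cliques} and~\ref{sec:rest}.

\begin{proposition}[cliques and sparse vertices]\label{prop:main}
Let $H$ be a graph whose vertex set is partitioned into $S,K_1,\dots,K_r$. Suppose that:
\begin{enumerate}[label=\textup{(H\arabic*)},nosep]
\item each $K_i$ is a clique of exactly $k$ vertices, each having at most $3\theta k$ neighbours outside $K_i$;
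\item at most $\theta^3k^2$ edges leave each $K_i$;
\item each $v\in S$ has degree at most $\Delta$, and at most $(1-\theta/2)k$ neighbours in each $K_i$;
\item for each $v\in S$, the set $N(v)\cap S$ spans at most $(1-\beta)k^2/2$ edges.
\end{enumerate}
Then $\chi(H)\le k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Replace $G$ by a minimal induced subgraph that is not $k$-colourable. All degrees now lie in $[k,\Delta]$, so Lemma~\ref{lem:decomp} applies. By (a) and (b), each $Q_i$ has at most $1.01k$ vertices and induces minimum degree at least $0.99k$. Suppose for a contradiction that $|Q_i|-\mu(Q_i)\le k$ for every $i$.

In each $Q_i$ choose $\max(0,|Q_i|-k)$ disjoint non-adjacent pairs, and identify the two vertices of each pair. If fewer than $k$ vertices remain, add new ones until there are $k$. Then add all missing edges within this set, and call it $K_i$. Let $H$ be the resulting simple graph and let $S=V(G)\setminus\bigcup_iQ_i$.

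Properties (H1), (H2) and (H3) follow from (b), (d) and (c), respectively. Also $H[S]=G[S]$, and no vertex of $S$ is dense. So for $v\in S$, the set $N(v)\cap S$ spans at most $\binom\Delta2-\beta k^2\le(1-\beta)k^2/2$ edges, which is (H4). By Proposition~\ref{prop:main}, $H$ has a proper $k$-colouring. This pulls back to a proper $k$-colouring of $G$, a contradiction.
\end{proof}

\section{An optimal bound}\label{sec:bound}

\subsection{A local density bound}

\begin{lemma}[density of an obstruction]\label{lem:density}
Let $k$ be sufficiently large, and let $Q$ be as in Theorem~\ref{thm:local}. Then some vertex of $Q$ lies in at least $\binom k2$ triangles, and some two adjacent vertices of $Q$ have at least $k-1$ common neighbours.
\end{lemma}

\begin{proof}
Put $\mu=\mu(Q)$, and let $U$ be the vertex set of a maximum matching in the complement of $G[Q]$. Then $C:=Q\setminus U$ is a clique. Its size $m=|Q|-2\mu$ satisfies $m+\mu\ge k+1$. Since $|Q|\le1.01k$, we have $\mu\le0.01k$ and $m\ge0.99k$.

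Each $u\in U$ has at most $0.02k$ non-neighbours in $Q$, so $d_C(u)\ge0.97m$. Therefore
\[
\Sigma(C,U)\ge2\mu\cdot0.9m^2=1.8\mu m^2.
\]
By~\eqref{eq:tri}, some $v\in C$ has
\[
t(v)\ge\binom{m-1}2+1.8\mu m\ge\binom{m-1}2+\mu(m-1)+\binom\mu2=\binom{m+\mu-1}2\ge\binom k2.
\]
By~\eqref{eq:codeg}, two vertices of $C$ have at least $m-2+1.8\mu\ge k-1$ common neighbours.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tri} and~\ref{thm:codeg}]
Choose $k_0$ so that Theorem~\ref{thm:local} and Lemma~\ref{lem:density} hold for $k\ge k_0$, and put $c=\min(c_0,1/k_0)$. For $k\ge k_0$, these two statements give both theorems.

For $3\le k<k_0$, the degree condition forces $\Delta(G)\le k$. The triangle hypothesis and the codegree hypothesis each exclude $K_{k+1}$. So $\chi(G)\le k$ by Brooks' theorem~\cite{Brooks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Choose $\sigma_0>0$ with $\sqrt{1-\sigma_0}\ge1/(1+c)$, where $c$ is the constant just defined. Let $q$ be the stated maximum, so $q\le\Delta+1$. The disjoint union of $K_q$ and $K_{1,\Delta}$ is $\sigma$-sparse, has maximum degree $\Delta$, and needs $q$ colours.

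Conversely, let $G$ be $\sigma$-sparse with maximum degree $\Delta$. If $q=\Delta+1$, then greedy colouring gives $\chi(G)\le q$. Otherwise $q\le\Delta$, and the maximality of $q$ gives
\[
\frac{q^2}{\Delta^2}\ge\frac{q(q-1)}{\Delta(\Delta-1)}>1-\sigma.
\]
Hence $\Delta\le(1+c)q$, and in particular $q\ge3$. Every vertex lies in fewer than $\binom q2$ triangles, so $\chi(G)\le q$ by Theorem~\ref{thm:tri}.

Finally, $(q-2)^2\le(q-1)(q-2)\le(1-\sigma)\Delta^2$. So in both cases $\sqrt{1-\sigma}\,\Delta<q\le\sqrt{1-\sigma}\,\Delta+2$, which determines the optimal $\varepsilon(\sigma)$.
\end{proof}

\subsection{Comparison with the previous best bound}\label{sec:compare}

For $\sigma\le\sigma_0$, Theorem~\ref{thm:sparse} replaces the value $\sigma/2-\sigma^{3/2}/6$ of~\cite{HJK} by
\[
1-\sqrt{1-\sigma}=\sigma/2+\sigma^2/8+O(\sigma^3).
\]
Thus the leading term in~\cite{HJK} is correct, and the term of order $\sigma^{3/2}$ can be removed. Our theorem also has no $o(\Delta)$ error, so it stays sharp when $\sigma$ tends to $0$ with $\Delta$ at any rate.

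The lemma of~\cite{HJK} remains more general in two respects. It covers list colouring, which we do not treat. It also covers every $\sigma$, whereas our $\sigma_0$ is far below the values near $1/3$ used in~\cite{SEC}; we therefore claim no new bound on the strong chromatic index.

Some restriction on $\sigma$ is necessary. Alon, Krivelevich and Sudakov~\cite{AKS} showed that for $1-\sigma=1/f$ the largest chromatic number has order $\Delta/\log f$, which exceeds $\Delta/\sqrt f$ for large $f$. We do not know where the clique ceases to be extremal.

\section{Colouring the cliques}\label{sec:cliques}

Let $H$ be as in Proposition~\ref{prop:main}. From now on, a \emph{clique} means one of the sets $K_i$, and $D$ denotes their union. For $v\in S$, put $D(v)=N(v)\cap D$ and $S(v)=N(v)\cap S$. A colouring $\varphi\colon D\to[k]$ leaves to $v$ the list
\[
L(v):=[k]\setminus\varphi(D(v)).
\]

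\subsection{A classification of the sparse vertices}

A vertex $v\in S$ is \emph{anchored} if some clique contains at least $0.6k$ of its neighbours. That clique is unique, and we call it $K(v)$. We call $v$ \emph{easy} if at least one of the following holds:
\begin{enumerate}[label=(E\arabic*),nosep]
\item $v$ has degree less than $k$;
\item $v$ is anchored and $|D(v)\setminus K(v)|\ge\gamma k$;
\item $v$ is not anchored and $|D(v)|\ge0.8k$.
\end{enumerate}
The other vertices of $S$ are \emph{hard}. A hard vertex is \emph{light} if $|D(v)|<0.8k$, and \emph{heavy} otherwise. So a heavy vertex is anchored and has $|D(v)\setminus K(v)|<\gamma k$. Together with (H3), this shows that every hard vertex satisfies
\begin{equation}\label{eq:hard}
|S(v)|\ge k-|D(v)|\ge\theta k/3.
\end{equation}

An ordered pair $(v,x)$ of adjacent hard vertices is \emph{separated} if one of the following holds:
\begin{enumerate}[label=(S\arabic*),nosep]
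\item $x$ is light and $|D(v)\setminus D(x)|\ge\gamma k$;
\item $v$ and $x$ are both heavy and $K(v)\ne K(x)$.
\end{enumerate}
None of these notions depends on $\varphi$.

\subsection{A colouring with good lists}

\begin{lemma}[good lists]\label{lem:lists}
There is a proper colouring $\varphi\colon D\to[k]$ of $H[D]$ such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $|L(v)|>|S(v)|$ for every easy vertex $v$;
\item $|L(x)\setminus L(v)|\ge\gamma k/100$ for every separated pair $(v,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour the cliques by independent, uniformly random bijections to $[k]$. Put $\eta=20\theta$ and $w=\lceil\gamma k\rceil$. We reduce (i) and (ii) to tests of two kinds, and then apply Lemma~\ref{lem:perm}.

\medskip\noindent\emph{Avoidance tests.}
Such a test consists of disjoint sets $W,B\subseteq D$ with $|W|=w$ and $|B|\le0.8k$. It is passed if
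\[
|\varphi(W)\setminus\varphi(B)|\ge w/100.
\]
We fix one test in each of the following situations.

For $v$ satisfying (E2), take $W\subseteq D(v)\setminus K(v)$ and $B=K(v)\setminus D(v)$. Every colour appears on $K(v)$. So each colour of $\varphi(W)\setminus\varphi(B)$ appears both on $W$ and on $D(v)\cap K(v)$. Passing therefore gives
\[
|L(v)|\ge k-|D(v)|+\gamma k/100>\Delta-|D(v)|\ge|S(v)|.
\]

For $(v,x)$ satisfying (S1), take $W\subseteq D(v)\setminus D(x)$ and $B=D(x)$. Then $\varphi(W)\setminus\varphi(B)\subseteq L(x)\setminus L(v)$.

For $(v,x)$ satisfying (S2), take
\[
W\subseteq K(x)\setminus D(x),\qquad B=\bigl(K(v)\setminus D(v)\bigr)\cup\bigl(D(x)\setminus K(x)\bigr).
\]
There is room for $W$ by (H3), and $|B|\le(0.2+2\gamma)k$. A colour of $\varphi(W)\setminus\varphi(B)$ appears on neither $D(x)\cap K(x)$ nor $D(x)\setminus K(x)$, so it lies in $L(x)$. Its occurrence on $K(v)$ is outside $B$, and hence in $D(v)$. So again $\varphi(W)\setminus\varphi(B)\subseteq L(x)\setminus L(v)$.

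Next we find a family of assignments of small weight that accounts for every failure of an avoidance test. Order $W$. Call $u\in W$ \emph{spoilt} if it has the same colour as a vertex of $B$ or an earlier vertex of $W$, and call such a vertex a \emph{partner} of $u$. Exactly $|\varphi(W)\setminus\varphi(B)|$ vertices of $W$ are not spoilt. So if the test fails, at least $j:=\lceil0.99w\rceil$ are spoilt.

There are at most $\binom wj(0.8k+w)^j$ ways to choose $j$ vertices of $W$ and a possible partner for each. The $j$ chosen pairs form a forest, since each chosen vertex has one partner, which is earlier or lies in $B$. If this forest has $s\le2j$ vertices, then it has $s-j$ components. So at most $k^{s-j}$ assignments on its vertices are constant on each component, and each has probability at most $(k-2w)^{-s}$. If the test fails, then $\varphi$ extends one of the assignments arising in this way. Their total weight is at most
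\[
\binom wj\left(\frac{(0.8+w/k)\,e^{2\eta}}{(1-2w/k)^2}\right)^{j}
\le(100e)^{w/100}\,0.81^{0.99w}\le e^{-w/10}.
\]

\medskip\noindent\emph{Collision tests.}
Let $v$ satisfy (E3). Choose $A,B\subseteq D(v)$, each of size $\lceil k/10\rceil$, so that no clique meets both. This is possible for the following reason. If one clique contains at least $k/10$ vertices of $D(v)$, then more than $0.2k$ vertices of $D(v)$ lie outside it. Otherwise, collect cliques until they contain between $0.1k$ and $0.2k$ vertices of $D(v)$, which leaves at least $0.6k$.

The test is passed if
\[
|\varphi(A\cup B)|\le|A|+|B|-k/1000.
\]
Passing gives $|L(v)|\ge k-|D(v)|+k/1000>|S(v)|$.

Condition on the colours of the cliques that meet $A$. The test can fail only if $|\varphi(A)|\ge0.099k$. In that case, let $Z$ count the vertices of $B$ whose colour lies in $\varphi(A)$. It is a sum of $|B|$ negatively associated indicators and has mean at least $0.0099k$. Failure requires $Z<k/1000$. By Hoeffding's inequality, this has probability at most
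\[
\exp\bigl(-2(0.0089k)^2/|B|\bigr)\le e^{-k/1000}.
\]
So the assignments on $A\cup B$ that fail the test have total weight at most $e^{-k/1000+0.21\eta k}\le e^{-k/2000}$.

\medskip\noindent\emph{Applying the local lemma.}
Let $\mathcal B$ contain all the assignments just described. For every edge between two different cliques and every colour, also include the assignment that gives this colour to both ends.

Each assignment of the last kind has weight $k^{-2}e^{2\eta}$. By (H1), at most $3\theta k^2$ of them use a given vertex. By (H2), at most $\theta^3k^2$ of them use a given slot $(K_i,a)$. So they contribute at most $4\theta$ to any slot.

Each test belongs to a vertex of $S$ or to an ordered pair of adjacent vertices of $S$. It involves only cliques that contain a neighbour of one of those vertices. A clique has at most $k^2$ neighbours in $S$, so it is involved in at most $3k^3$ tests. The tests therefore contribute at most $3k^3e^{-\gamma k/10}\le\theta$ to any slot.

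The total is at most $5\theta=\eta/4$. By Lemma~\ref{lem:perm}, some $\varphi$ is proper on $H[D]$ and passes every test. This gives (ii), and gives (i) for vertices satisfying (E2) or (E3). For vertices satisfying (E1), statement (i) holds for every $\varphi$.
\end{proof}

\section{Colouring the sparse vertices}\label{sec:rest}

Fix $\varphi$ as in Lemma~\ref{lem:lists}. It remains to colour $H[S]$ from the lists $L$. By (H3), every $v\in S$ satisfies
\begin{equation}\label{eq:deficit}
|L(v)|\ge k-|D(v)|\ge|S(v)|-c_0k.
\end{equation}
So it is enough to save more than $c_0k$ colours at each hard vertex. A colour is saved at $v$ when a neighbour is left until after $v$, when a neighbour takes a colour outside $L(v)$, or when two neighbours take the same colour.

\subsection{A count of ways to save a colour}

Order $S$ so that the hard vertices come first, in non-decreasing order of $|D(v)|$. For hard $v$, let $S^-(v)$ be the set of vertices of $S(v)$ that precede $v$; these are all hard. Call $v$ \emph{late} if $|S(v)\setminus S^-(v)|<\gamma k$.

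A \emph{pattern} at $v$ is a pair $(Y,a)$, with $Y\subseteq S^-(v)$ and $a\in[k]$, of one of two forms:
\begin{itemize}[nosep]
\item $Y=\{x\}$ and $a\in L(x)\setminus L(v)$;
\item $Y=\{x,x'\}$ is a non-adjacent pair and $a\in L(x)\cap L(x')$.
\end{itemize}

\begin{lemma}[many patterns]\label{lem:patterns}
For every late hard vertex $v$, we have $\sum_{(Y,a)}(2k)^{-|Y|}\ge5\gamma^2k$, where the sum is over the patterns at $v$.
\end{lemma}

\begin{proof}
By~\eqref{eq:hard}, $|S^-(v)|\ge k-|D(v)|-\gamma k$. There are three cases.

Suppose first that $|D(v)|\le2\gamma k$. Then $|S^-(v)|\ge(1-3\gamma)k$. By (H4), $S^-(v)$ contains at least $\beta k^2/4$ non-adjacent pairs. Each $x\in S^-(v)$ has $|D(x)|\le2\gamma k$, so any two of these vertices have at least $k/2$ colours in common in their lists. The sum is thus at least $\beta k/32\ge5\gamma^2k$.

Suppose next that $v$ is light and $|D(v)|>2\gamma k$. Then $|S^-(v)|\ge0.19k$, and every vertex of $S^-(v)$ is light. By (H1), at most $6\theta k$ vertices of $S$ are adjacent to more than half of $D(v)$. For every other $x\in S^-(v)$, the pair $(v,x)$ satisfies (S1).

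Suppose finally that $v$ is heavy. Then $|S^-(v)|\ge\theta k/4$ by~\eqref{eq:hard}. By (H2), at most $10\theta^3k$ vertices of $S$ have $0.1k$ or more neighbours in $K(v)$. Let $x$ be any other vertex of $S^-(v)$. If $x$ is light, then $|D(v)\setminus D(x)|\ge0.5k$ and (S1) holds. If $x$ is heavy, then $K(x)\ne K(v)$ and (S2) holds.

In each of the last two cases, $(v,x)$ is separated for at least $\theta k/5$ vertices $x\in S^-(v)$. By Lemma~\ref{lem:lists}(ii), the sum is at least
\[
\frac{\theta k}5\cdot\frac{\gamma k}{100}\cdot\frac1{2k}=\frac{\theta\gamma k}{1000}\ge5\gamma^2k.\qedhere
\]
\end{proof}

\subsection{A random partial colouring and its completion}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Independently, give each hard vertex no \emph{tentative colour} with probability $1/2$, and otherwise a uniformly random tentative colour from $[k]$. Easy vertices receive none. A vertex $x$ \emph{keeps} its tentative colour if that colour lies in $L(x)$ and no neighbour of $x$ has the same tentative colour. Together with $\varphi$, the kept colours form a proper partial colouring of $H$. We define a bad event $\mathcal E_v$ for each hard vertex $v$.

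If $v$ is not late, let $\mathcal E_v$ be the event that fewer than $\gamma k/4$ vertices of $S(v)\setminus S^-(v)$ lack a tentative colour. By Hoeffding's inequality, $\Pr[\mathcal E_v]=e^{-\Omega(k)}$.

Now let $v$ be late. Say that a pattern $(Y,a)$ at $v$ \emph{succeeds} if
\begin{itemize}[nosep]
\item $Y$ is exactly the set of vertices of $S(v)$ with tentative colour $a$, and
\item no vertex outside $S(v)$ with a neighbour in $Y$ has tentative colour $a$.
\end{itemize}
In that case every vertex of $Y$ keeps the colour $a$. At most one pattern succeeds for each colour. Let $X_v$ be the number of successful patterns, and let $\mathcal E_v$ be the event $X_v<\gamma^2k/2$. A pattern succeeds with probability at least
\[
(2k)^{-|Y|}\Bigl(1-\frac1{2k}\Bigr)^{3\Delta}\ge\frac{(2k)^{-|Y|}}5.
\]
So $\E X_v\ge\gamma^2k$ by Lemma~\ref{lem:patterns}.

To show concentration, first expose the tentative colours outside $S(v)$. The conditional expectation of $X_v$ is $\sum_{a\in[k]}f_a$, where $f_a\in[0,1]$ is the conditional probability that some pattern with colour $a$ succeeds. The variable $f_a$ is a non-increasing function of the indicators that the vertices outside $S(v)$ have tentative colour $a$. These indicators, taken over all vertices and colours, are negatively associated, and hence so are $f_1,\dots,f_k$. By Hoeffding's inequality, $\sum_af_a\ge3\gamma^2k/4$ with probability $1-e^{-\Omega(k)}$.

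Given the exposed colours, $X_v$ is a function of at most $\Delta$ independent choices in $S(v)$. Changing one choice affects at most two colours, and so changes $X_v$ by at most $2$. By McDiarmid's inequality, $X_v\ge\sum_af_a-\gamma^2k/4$ with conditional probability $1-e^{-\Omega(k)}$. Thus $\Pr[\mathcal E_v]=e^{-\Omega(k)}$ for late vertices too. All implied constants here are absolute.

The event $\mathcal E_v$ is determined by the choices within distance $2$ of $v$ in $H[S]$. So it is mutually independent of all but at most $2\Delta^4$ other bad events. By the local lemma, we may fix an outcome in which no bad event occurs.

Colour the remaining vertices of $S$ greedily from their lists, in the chosen order. We check that a colour is available when $v$ is reached.
\begin{itemize}
\item If $v$ is hard and not late, at least $\gamma k/4>c_0k$ vertices of $S(v)$ are still uncoloured. A colour is available by~\eqref{eq:deficit}.
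\item If $v$ is hard and late, each successful pattern gives a vertex of $S(v)$ that either has a colour outside $L(v)$ or repeats the colour of the other vertex in its pattern. So at most $|S(v)|-X_v$ colours of $L(v)$ appear on $S(v)$. Since $X_v\ge\gamma^2k/2>c_0k$, a colour is available by~\eqref{eq:deficit}.
\item If $v$ is easy, a colour is available by Lemma~\ref{lem:lists}(i).
\end{itemize}
This gives a proper $k$-colouring of $H$.
\end{proof}

\subsection*{AI usage declaration}
This paper was written by an AI system. Its proofs use no computer calculation and have not been formally verified.

\end{document}
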